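\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ass}[thm]{Assumption}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathcal N}
\newcommand{\cH}{\mathcal H}
\newcommand{\cZ}{\mathcal Z}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\diam}{diam}
\newcommand{\heading}[1]{\medskip\noindent\textbf{#1}}

\begin{document}

\title[Marked Points and Differentials of the Third Kind]{Marked Points on Generic Translation Surfaces and Differentials of the Third Kind}
\author{Claude}
\date{Autonomous unpublished manuscript}

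\begin{abstract}
We give a short proof of Apisa's classification of invariant point markings over components of strata of Abelian differentials. The linear equations of a marking are represented by meromorphic one-forms with simple poles. A dimension count shows that these forms are pulled back from the sphere by a hyperelliptic double cover. The proof treats all components and any number of marked points at once, and it also yields the Mirzakhani--Wright classification of full rank orbit closures.
\end{abstract}

\maketitle

\section{Introduction}

This paper derives the classification of non-generic marked points on generic translation surfaces from a property of the canonical linear system.

\heading{Background.} A translation surface $(X,\omega)$ is a compact Riemann surface with a nonzero holomorphic one-form. Its genus $g$ will always be at least two. Write $\Sigma$ for the zero set of $\omega$ and $\cH$ for the component of the stratum containing $(X,\omega)$. Orbits are taken under $\GL^+(2,\R)$. (Allowing negative determinants only adds a mirror image to each orbit closure.)

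The surface is \emph{generic} if its orbit is dense in $\cH$. In that case a set $P=\{p_1,\dots,p_n\}\subset X\setminus\Sigma$ is \emph{generic} if the orbit closure of $(X,\omega;P)$ has complex dimension $\dim\cH+n$, which is the dimension of the space $\cH(0^n)$ of surfaces in $\cH$ with $n$ labelled marked points. The hyperelliptic involution of a hyperelliptic surface is denoted by $\iota$. The \emph{hyperelliptic components} $\cH^{hyp}(2g-2)$ and $\cH^{hyp}(g-1,g-1)$ consist of the hyperelliptic surfaces on which $\Sigma$ is a single $\iota$-orbit \cite{KZ}.

\heading{Marked Points on Generic Translation Surfaces.} We reprove the main theorem of Apisa \cite{Apisa}, together with the sharper form given there.

\begin{thm}[{\cite[Theorem 1.5]{Apisa}}]\label{T1}
Let $P$ be a non-generic set of points on a generic translation surface $(X,\omega)\in\cH$. Then $\cH$ is a hyperelliptic component, and $\iota(p_i)=p_j$ for some $i$ and $j$. That is, $P$ contains a Weierstrass point or a pair of points exchanged by $\iota$.
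\end{thm}

\begin{thm}[{\cite[Theorem 6.4]{Apisa}}]\label{T2}
In this situation the orbit closure of $(X,\omega;P)$ is the locus in $\cH(0^n)$ defined by those relations $\iota(p_i)=p_j$, with $i=j$ allowed, that hold on $(X,\omega;P)$.
\end{thm}

The proof in \cite{Apisa}, which is the only earlier one known to us, begins with the Kontsevich--Zorich classification of components and builds a model surface in each. It then locates the marked points by the cylinder deformation theorem, a case analysis, and an induction through the boundary of affine invariant submanifolds. Apisa and Wright \cite{AW} later treated strata of quadratic differentials, also by cylinders and degeneration, and they note that their argument does not recover Theorem~\ref{T1}.

None of those tools is needed here. We use classical facts about Riemann surfaces and the theorems of Eskin--Mirzakhani \cite{EM} and Eskin--Mirzakhani--Mohammadi \cite{EMM}, which underlie the very notion of the dimension of an orbit closure. For the applications to finite blocking and to sections of the universal curve, which we do not repeat, see \cite{Apisa}.

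\heading{Full Rank Orbit Closures.} An orbit closure has \emph{full rank} if its absolute periods satisfy no nontrivial linear equation. Our argument needs only this property, so it also proves the following. The result is due to Mirzakhani and Wright \cite{MW} when $P$ is empty, and their proof uses Theorem~\ref{T1}. The marked case is due to Apisa and Apisa--Wright \cite{Apisa,AW}.

\begin{thm}\label{T3}
Label the points of $\Sigma\cup P$. Suppose that the orbit closure of $(X,\omega;P)$ has full rank and is not a component of its stratum. Then $X$ is hyperelliptic. The orbit closure is a connected component of the locus of hyperelliptic surfaces satisfying every relation $\iota(s)=s'$, with $s,s'\in\Sigma\cup P$, that holds on $X$.
\end{thm}

\heading{Differentials of the Third Kind.} A linear equation for a full rank orbit closure has the form $\int_\gamma\omega=0$, where $\gamma$ is a relative homology class. We first show that every holomorphic one-form on $X$ satisfies the same equation. This makes $\gamma$ Poincar\'e dual to a meromorphic one-form with simple poles. Let $E$ be the space of forms obtained in this way, and let $L$ be the space of functions $\alpha/\omega$ with $\alpha$ holomorphic. Differentiating along the orbit closure gives
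\begin{equation}\label{E:key}
L\cdot E\subseteq E+dL .
\end{equation}
The right side has dimension at most $\dim E+g-1$. If $E\neq0$, so small a product forces $X$ to be hyperelliptic and the forms in $E$ to be $\iota$-invariant. Their poles are the points that Theorem~\ref{T1} asks for.

The first step is a special case of Filip's splitting theorem \cite[Theorem 4.2]{FilipMHS}. That theorem extends work of M\"oller \cite{MollerTorsion}, who used it to find the periodic points of Veech surfaces in genus two. We prove the case we need from scratch, following Filip's idea that slowly growing subharmonic functions are constant on Teichm\"uller disks \cite[Section 5]{FilipKZ}. Multiplication of one-forms was brought to the study of orbit closures by M\"oller \cite{MollerLinear}. The derivative computation is of Ahlfors--Rauch type and uses the same deformation as Kahn--Wright \cite{KW}. Yang \cite[Section 3]{Yang} has a version of it for products of two holomorphic forms, which he uses to bound rel when the rank is not full. What we believe to be new is \eqref{E:key} and the passage from it to hyperellipticity.

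\heading{Organization.} Section~\ref{S:background} fixes notation and states the results we quote. Section~\ref{S:main} reduces the three theorems above to two technical statements, which are proved in Sections~\ref{S:hyp} and~\ref{S:vanish}.

\section{Background}\label{S:background}

Set $S=\Sigma\cup P$. All homology and cohomology has complex coefficients. The class of $\omega$ in $H^1(X,S)$ gives local period coordinates on the marked stratum. We work on a finite cover of the stratum that is a manifold and on which $S$ is labelled. This does not change the dimensions of orbit closures. As in \cite{Apisa}, the next theorem is applied with marked points and on such covers.

\begin{thm}[{\cite[Theorem 1.4]{EM}, \cite[Theorem 2.1]{EMM}}]\label{T:EMM}
\leavevmode
\begin{enumerate}
\item Every orbit closure is the image of a connected complex manifold $\N$ under a proper equivariant immersion, which maps a neighborhood of each point onto an open subset of a linear subspace in period coordinates. The unit area locus $\N_1$ carries an ergodic $\SL(2,\R)$-invariant probability measure $\mu$ in the Lebesgue class.
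\item Every ergodic $\SL(2,\R)$-invariant probability measure on the unit area locus of a stratum is the image of such a measure.
\end{enumerate}
\end{thm}

We call $\N$ itself the orbit closure and write its points as $x=(X,\omega;P)$.

\begin{defn}
The \emph{space of equations} $A_x\subseteq H_1(X,S)$ is the annihilator of $T_x\N\subseteq H^1(X,S)$. Equivalently, it consists of the classes $\gamma$ for which $\int_\gamma\omega$ vanishes near $x$ in $\N$.
\end{defn}

These spaces form a local system $A$ whose rank is the codimension of $\N$. Full rank means that $A_x\cap H_1(X)=0$.

\begin{lemma}\label{L:generic}
If $\N$ is the orbit closure of a marking of a generic surface, then $A_x\cap H_1(X,\Sigma)=0$ for all $x\in\N$. In particular, $\N$ has full rank.
\end{lemma}

\begin{proof}
The forgetful map $\pi:\N\to\cH$ is locally linear, so it has constant rank. The measure $\pi_*\mu$ is ergodic and invariant, and its support is the whole unit area locus of $\cH$. By Theorem~\ref{T:EMM}(2) it is in the Lebesgue class. Hence $\pi(\N)$ is not a null set, and $T_x\N\to H^1(X,\Sigma)$ is surjective. The lemma is the dual statement.
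\end{proof}

A closed one-form $\nu$ on $X\setminus S$ has a Poincar\'e dual $[\nu]\in H_1(X,S)$, defined by
\begin{equation}\label{E:PD}
\int_{[\nu]}\xi=\int_X\nu\wedge\xi
\end{equation}
for all smooth closed one-forms $\xi$ with compact support in $X\setminus S$. Such forms $\xi$ represent every class in $H^1(X,S)$, and $[\nu]=0$ exactly when $\nu$ is exact on $X\setminus S$. For meromorphic $\nu$ we have $\partial[\nu]=2\pi i\sum_{s\in S}(\Res_s\nu)\,s$.

Let $\Omega$ be the space of holomorphic one-forms on $X$. Let $\Omega(S)$ be the space of one-forms that are holomorphic off $S$ and have at most simple poles on $S$. The following is classical.

\begin{lemma}\label{L:third}
If $\eta\in\Omega(S)$, then $\int_{[\eta]}\beta=\int_X\eta\wedge\beta$ for every smooth closed one-form $\beta$ on $X$. The map $\eta\mapsto[\eta]$ is an isomorphism from $\Omega(S)$ onto the annihilator of $\Omega$ in $H_1(X,S)$.
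\end{lemma}

\begin{proof}
Write $\beta=\xi+d\varphi$, where $\xi$ is as in \eqref{E:PD} and $\varphi$ is a smooth function vanishing on $S$. Then $\int_{[\eta]}d\varphi=0$. Also $\int_X\eta\wedge d\varphi=0$ by Stokes' theorem, since $\varphi\eta$ is bounded near $S$. This proves the formula.

As $\eta\wedge\alpha=0$ for $\alpha\in\Omega$, the class $[\eta]$ annihilates $\Omega$. If $[\eta]=0$, then $\eta$ has no residues, so it is holomorphic and exact, hence zero. Finally, $\Omega(S)$ has dimension $g+|S|-1$ by Riemann--Roch, and the annihilator has dimension $(2g+|S|-1)-g$.
\end{proof}

\section{Proof of Theorems \ref{T1}, \ref{T2} and \ref{T3}}\label{S:main}

The following hypothesis is in force from here on.

\begin{ass}
$\N$ is a full rank orbit closure of marked surfaces of genus $g\geq2$.
\end{ass}

\begin{thm}\label{TS1}
For every $x\in\N$, $\gamma\in A_x$ and $\alpha\in\Omega$, we have $\int_\gamma\alpha=0$.
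\end{thm}

By Lemma~\ref{L:third}, it follows that $\eta\mapsto[\eta]$ identifies a subspace $E_x\subseteq\Omega(S)$ with $A_x$.

\begin{thm}\label{TS2}
If $A\neq0$, then for every $x\in\N$ the surface $X$ is hyperelliptic and $\iota^*\eta=\eta$ for all $\eta\in E_x$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{T1} given Theorems~\ref{TS1} and~\ref{TS2}]
Let $\N$ be the orbit closure of $x=(X,\omega;P)$. It has full rank by Lemma~\ref{L:generic}, and $A\neq0$ because $P$ is not generic. Choose a nonzero $\eta\in E_x$. By Lemma~\ref{L:generic}, $[\eta]\notin H_1(X,\Sigma)$, so $\eta$ has a pole at some $p\in P$. By Theorem~\ref{TS2}, $\iota(p)$ is also a pole of $\eta$ and so lies in $S$. Since $\iota^*\omega=-\omega$, the set $\Sigma$ is $\iota$-invariant. Therefore $\iota(p)\in P$.

By Theorem~\ref{TS2}, the dense orbit of $(X,\omega)$ consists of hyperelliptic surfaces, and hence so does $\cH$. The action of $\iota$ on $H^1(X,\Sigma)$ is locally constant over $\cH$. It negates the class of $\omega$, which ranges over an open set, so it equals $-1$. Thus $\iota(s)-\iota(s')=s'-s$ as divisors for all $s,s'\in\Sigma$. This makes $\Sigma$ a single $\iota$-orbit, so $\cH$ is a hyperelliptic component.
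\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3} given Theorems~\ref{TS1} and~\ref{TS2}]
Let $\N$ be the orbit closure of $x=(X,\omega;P)$. We have $A\neq0$, so $X$ is hyperelliptic. Let $S_0=S\cap\iota(S)$, and let $r$ be the number of $\iota$-orbits in $S_0$. The locus $\cZ$ in the statement is closed and invariant, so it contains the image of $\N$.

Near any of its points, $\cZ$ lies in the linear subspace on which the periods of the $\iota$-invariant classes in $H_1(X,S_0)$ vanish. Since $\iota$ acts by $-1$ on $H_1(X)$, this subspace has codimension $r-1$. On the other hand, a form in $E_x$ is determined by its residues, by full rank. These residues are $\iota$-invariant, are supported on $S_0$, and sum to zero. So $\N$ has codimension at most $r-1$. Its image is therefore open in $\cZ$, and it is also closed and connected.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
By Theorems~\ref{T1} and~\ref{T3}, we need only check that the locus is connected. The surfaces in $\cH$ are given by $y^2=\prod_{j=1}^d(w-\lambda_j)$ and $\omega=c\,dw/y$, where $d=2g+1$ or $d=2g+2$ according to the component. To obtain a point of the locus, choose $c\neq0$ and distinct $\lambda_1,\dots,\lambda_d$, and put the marked Weierstrass points over $\lambda_1,\lambda_2,\dots$. Then choose one point of each exchanged pair, and finally each remaining point, each time in the complement of a finite subset of the surface. These choices form a tower of fiber bundles with connected base and connected fibers, and this tower maps onto the locus.
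\end{proof}

\section{Hyperellipticity -- Proof of Theorem \ref{TS2}}\label{S:hyp}

In this section we assume Theorem~\ref{TS1}. Fix $x=(X,\omega;P)\in\N$ and put
\[
E=E_x,\qquad L=\{\alpha/\omega:\alpha\in\Omega\}.
\]
The space $L$ has dimension $g$ and contains the constants. Theorem~\ref{TS2} is the combination of the next two lemmas.

\begin{lemma}\label{L:product}
If $h\in L$ and $\eta\in E$, then $h\eta\in E+dL$.
\end{lemma}

\begin{proof}
Represent a vector in $T_x\N$ by a closed form $\xi$ with compact support in $X\setminus S$. For small $t$, the closed form $\omega_t=\omega+t\xi$ equals $\omega$ near $S$, and its real and imaginary parts are independent off $\Sigma$. It is therefore holomorphic for a unique complex structure $X_t$ on the same smooth surface. The surfaces $(X_t,\omega_t;P)$ trace out a line in period coordinates tangent to $\N$. Hence they lie in $\N$, and $[\eta]$ is an equation at each of them.

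Fix a symplectic basis of homology, and let $\alpha_t=h_t\omega_t$ be the holomorphic form on $X_t$ with the same $a$-periods as $h\omega$. Such forms vary continuously with the complex structure, so $h_t\to h$ uniformly on the support of $\xi$ as $t\to0$. By Theorem~\ref{TS1} on $X_t$, Lemma~\ref{L:third} on $X$, and $\eta\wedge\omega=0$,
\[
0=\int_{[\eta]}\alpha_t=\int_X\eta\wedge h_t(\omega+t\xi)=t\int_X h_t\,\eta\wedge\xi .
\]
Dividing by $t$ and letting $t\to0$ gives $\int_X h\eta\wedge\xi=0$. Thus $[h\eta]$ annihilates $T_x\N$, so $[h\eta]=[\eta']$ for some $\eta'\in E$.

It follows that $h\eta-\eta'=dk$ for a holomorphic function $k$ on $X\setminus S$. At a point of $S$ where $\omega$ vanishes to order $m\geq0$, the form $h\eta-\eta'$ has a pole of order at most $m+1$. So $k$ has a pole of order at most $m$ there. Hence $k\omega\in\Omega$, that is, $k\in L$.
\end{proof}

\begin{lemma}\label{L:algebra}
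Let $E$ be any nonzero finite-dimensional space of meromorphic one-forms on $X$ such that $h\eta\in E+dL$ for all $h\in L$ and $\eta\in E$. Then $X$ is hyperelliptic and $\iota$ fixes every form in $E$.
\end{lemma}

\begin{proof}
Let $e=\dim E$, so that $\dim(E+dL)\leq e+g-1$. For a point $y\in X$, let $l_1<\dots<l_g$ and $m_1<\dots<m_e$ be the orders at $y$ of the nonzero elements of $L$ and of $E$. Suppose that $X$ is not hyperelliptic. Then the canonical map is an embedding, so $l_2=l_1+1$ at every $y$.

\smallskip\noindent\textbf{Case 1: $e=1$.}
Let $\eta$ span $E$. Since $\dim L\eta=g$, we have $L\eta=E+dL$, and so $dL\subseteq L\eta$. The divisor of $\eta$ has degree $2g-2>0$, so we may take $y$ to be a zero of $\eta$. Every element of $L\eta$ then has order at least $l_1+1$ at $y$. But one of $l_1$ and $l_1+1$ is nonzero, and the differential of a function in $L$ of that order has order at most $l_1$. This is a contradiction.

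\smallskip\noindent\textbf{Case 2: $e\geq2$.}
Each sum $l_i+m_j$ is the order at $y$ of an element of $E+dL$, so these sums take at most $e+g-1$ values. The two chains
\begin{gather*}
l_1+m_1<l_2+m_1<\dots<l_g+m_1<l_g+m_2<\dots<l_g+m_e,\\
l_1+m_1<l_1+m_2<\dots<l_{g-1}+m_2<l_g+m_2<\dots<l_g+m_e
\end{gather*}
each have $e+g-1$ terms, so they agree term by term. Thus $l_{i+1}-l_i=m_2-m_1$ for all $i<g$. As $l_2-l_1=1$, the $l_i$ are consecutive integers, which means that $y$ is not a Weierstrass point. This holds for every $y$, and is impossible when $g\geq2$.

\smallskip
So $X$ is hyperelliptic. The involution negates $\Omega$, and therefore fixes every element of $L$ and of $dL$. Applying $1-\iota^*$ to the hypothesis shows that $E^-=(1-\iota^*)E$ is preserved by multiplication by any $h\in L$. Multiplication by a nonconstant $h$ has no eigenvector, so the finite-dimensional space $E^-$ is zero.
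\end{proof}

\begin{rem}
Case 2 is the familiar equality case of the bound $|U+V|\geq|U|+|V|-1$ for finite sets of integers. See \cite{BSZ} for its analogue for products of subspaces of a field.
\end{rem}

\section{Vanishing of Periods -- Proof of Theorem \ref{TS1}}\label{S:vanish}

By full rank, the boundary map $A_x\to\C^S$ is injective. It commutes with parallel transport and $S$ is labelled, so $A$ has trivial monodromy. Any class in $A_x$ therefore extends to a flat section $\gamma$ of $A$ over all of $\N$. Fix such a section and define
\[
u(x)=\max\Big\{\Big|\int_\gamma\alpha\Big|^2:\ \alpha\in\Omega,\ \|\alpha\|=1\Big\},
\qquad\text{where }\|\alpha\|^2=\frac i2\int_X\alpha\wedge\bar\alpha .
\]
This function is unchanged when $\omega$ is multiplied by a scalar. We must show that it vanishes.

Locally on $\N$, choose a symplectic basis $a_j,b_j$ of $H_1(X)$, and let $\alpha_1,\dots,\alpha_g$ be the basis of $\Omega$ dual to the $a_j$. The period matrix $\tau$ and the vector $z=(\int_\gamma\alpha_j)_j$ are holomorphic functions on $\N$. Put $Y=\operatorname{Im}\tau$, and let $c^*$ denote the conjugate transpose of $c\in\C^g$. Riemann's bilinear relations give
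\begin{equation}\label{E:u}
u=\max_{c\neq0}\frac{|c^*z|^2}{c^*Yc}=z^*Y^{-1}z .
\end{equation}
In particular $u$ is continuous. For fixed $c$, the function $c^*z$ is holomorphic and $c^*Yc$ is positive and pluriharmonic, so $\log|c^*z|^2-\log c^*Yc$ is plurisubharmonic. Hence $\log u$ is plurisubharmonic (we allow the value $-\infty$).

\begin{lemma}\label{L:growth}
For each $x\in\N$ there is a constant $C$ such that $u(Mx)\leq C\|M\|^2$ for all $M\in\SL(2,\R)$.
\end{lemma}

\begin{proof}
This is the length--area argument of Courant and Lebesgue. Let $f$ be the affine homeomorphism from $X$ to the surface underlying $Mx$. It carries $\gamma$ to $\gamma$. Let $\alpha$ be a holomorphic form of norm one on the target and set $\beta=f^*\alpha$. Since $f$ preserves area and stretches lengths by at most $\|M\|$, the conformally invariant integral $\int_X|\beta|^2$ is at most $\|M\|^2$.

Consider a coordinate disk $\{|w|<2\}$ in $X$ that meets $\Sigma$ at most in its center. There $\beta=dH$, where $H$ is the composition of $f$ with a holomorphic function. For $1<\rho<2$, the maximum principle gives
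\[
\diam H(\{|w|\leq1\})\leq\diam H(\{|w|=\rho\})\leq\int_{|w|=\rho}|\beta|\,|dw| .
\]
Integrating over $\rho$ and applying Cauchy--Schwarz bounds the left side by $\sqrt{3\pi}\,\|M\|$. Finally, $\gamma$ is a linear combination, independent of $M$, of finitely many arcs, each lying in the part $\{|w|\leq1\}$ of such a disk.
\end{proof}

\begin{lemma}\label{L:constant}
The function $u$ is constant.
\end{lemma}

\begin{proof}
For $|\zeta|<1$, let $M_\zeta\in\SL(2,\R)$ be the map $w\mapsto(w+\zeta\bar w)/\sqrt{1-|\zeta|^2}$ of $\C$. Fix $0<r<1$ and $t>0$, and define
\[
F=\max\big(0,\log(u/t)\big),\qquad
Q\varphi(x)=\frac1{2\pi}\int_0^{2\pi}\varphi(M_{re^{i\theta}}x)\,d\theta .
\]
The operator $Q$ preserves integrals against $\mu$. Up to scaling, $\zeta\mapsto M_\zeta x$ is the holomorphic disk $\omega+\zeta\bar\omega$. Since $F$ is plurisubharmonic, $QF\geq F$. We claim that equality holds on $\N_1$.

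By Lemma~\ref{L:growth}, the measurable function
\[
B(x)=\sup_{M\in\SL(2,\R)}\big(F(Mx)-\log\|M\|^2\big)\geq0
\]
is finite. Let $b=\log\|M_r\|^2$. If $M$ is a product of $k$ matrices $M_{re^{i\theta}}$, then $F(Mx)\leq B(x)+kb$, and so
\[
F(Mx)/k\leq B(x)/k+\min\big(F(Mx)/k,\,b\big).
\]
Set $\psi=\min(QF-F,1)\geq0$. Telescoping gives
\[
\frac1k\sum_{j=0}^{k-1}Q^j\psi\ \leq\ \frac{Q^kF}{k}\ \leq\ \frac Bk+Q^k\min\Big(\frac Fk,\,b\Big).
\]
The left side is at most one, so we may replace $B/k$ by $\min(B/k,1)$. Integrating,
\[
\int\psi\,d\mu\ \leq\ \int\min(B/k,1)\,d\mu+\int\min(F/k,b)\,d\mu .
\]
The right side tends to zero as $k\to\infty$ by dominated convergence. Since $\psi$ is continuous and $\mu$ has full support, the claim follows.

If $x\in\N_1$ and $u(x)\leq t$, then $QF(x)=F(x)=0$, so $u(M_\zeta x)\leq t$ whenever $|\zeta|=r$. Now $r$ and $t$ were arbitrary, and every element of $\SL(2,\R)$ is some $M_\zeta$ followed by a rotation. Hence $u(Mx)\leq u(x)$ for all $M\in\SL(2,\R)$, and applying this to $M^{-1}$ gives equality. By ergodicity and continuity, $u$ is constant on $\N_1$, and therefore on $\N$.
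\end{proof}

\begin{proof}[Proof of Theorem~\ref{TS1}]
Work near a point $x\in\N$, and let $c\in\C^g$ be the value of $Y^{-1}z$ at $x$. By \eqref{E:u},
\[
(z-Yc)^*Y^{-1}(z-Yc)=u-2\operatorname{Re}(c^*z)+c^*Yc .
\]
The left side is nonnegative and vanishes at $x$. The right side is pluriharmonic by Lemma~\ref{L:constant}. By the minimum principle both sides vanish near $x$, so
\[
z=Yc=\frac{\tau c-\bar\tau c}{2i}.
\]
This shows that the antiholomorphic function $\bar\tau c$ is also holomorphic, so it is a constant vector $c'$. The fixed absolute class
\[
\delta=\frac1{2i}\sum_{k=1}^g(c_kb_k-c'_ka_k)\in H_1(X)
\]
then satisfies $\int_\delta\alpha_j=z_j$ for all $j$. That is, $\int_\delta\alpha=\int_\gamma\alpha$ for every holomorphic form $\alpha$ on every surface of $\N$ near $x$. Taking $\alpha=\omega$ shows that $\delta\in A_x$. By full rank $\delta=0$, and so $\int_\gamma\alpha=0$ for all $\alpha\in\Omega$.
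\end{proof}

\begin{thebibliography}{EMM15}

\bibitem[Api20]{Apisa}
P.~Apisa, \emph{$\GL_2\R$-invariant measures in marked strata: generic marked points, Earle--Kra for strata, and illumination}, Geom. Topol. \textbf{24} (2020), 373--408. Theorem numbers refer to arXiv:1601.07894.

\bibitem[AW21]{AW}
P.~Apisa and A.~Wright, \emph{Marked points on translation surfaces}, Geom. Topol. \textbf{25} (2021), 2913--2961.

\bibitem[BSZ17]{BSZ}
C.~Bachoc, O.~Serra, and G.~Z\'emor, \emph{An analogue of Vosper's theorem for extension fields}, Math. Proc. Cambridge Philos. Soc. \textbf{163} (2017), 423--452.

\bibitem[EM18]{EM}
A.~Eskin and M.~Mirzakhani, \emph{Invariant and stationary measures for the $\SL(2,\R)$ action on moduli space}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{127} (2018), 95--324.

\bibitem[EMM15]{EMM}
A.~Eskin, M.~Mirzakhani, and A.~Mohammadi, \emph{Isolation, equidistribution, and orbit closures for the $\SL(2,\R)$ action on moduli space}, Ann. of Math. (2) \textbf{182} (2015), 673--721.

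\bibitem[Fil16a]{FilipKZ}
S.~Filip, \emph{Semisimplicity and rigidity of the Kontsevich--Zorich cocycle}, Invent. Math. \textbf{205} (2016), 617--670.

\bibitem[Fil16b]{FilipMHS}
S.~Filip, \emph{Splitting mixed Hodge structures over affine invariant manifolds}, Ann. of Math. (2) \textbf{183} (2016), 681--713.

\bibitem[KW22]{KW}
J.~Kahn and A.~Wright, \emph{Hodge and Teichm\"uller}, J. Mod. Dyn. \textbf{18} (2022), 149--160.

\bibitem[KZ03]{KZ}
M.~Kontsevich and A.~Zorich, \emph{Connected components of the moduli spaces of Abelian differentials with prescribed singularities}, Invent. Math. \textbf{153} (2003), 631--678.

\bibitem[MW18]{MW}
M.~Mirzakhani and A.~Wright, \emph{Full-rank affine invariant submanifolds}, Duke Math. J. \textbf{167} (2018), 1--40.

\bibitem[M\"ol06]{MollerTorsion}
M.~M\"oller, \emph{Periodic points on Veech surfaces and the Mordell--Weil group over a Teichm\"uller curve}, Invent. Math. \textbf{165} (2006), 633--649.

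\bibitem[M\"ol08]{MollerLinear}
M.~M\"oller, \emph{Linear manifolds in the moduli space of one-forms}, Duke Math. J. \textbf{144} (2008), 447--487.

\bibitem[Yan26]{Yang}
R.~Yang, \emph{Rank and rel in strata of Abelian differentials}, arXiv:2611.25118 (2026).

\end{thebibliography}

\end{document}
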